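\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathbf d}
\newcommand{\uu}{\mathbf u}
\newcommand{\cc}{\mathbf c}
\newcommand{\Ga}{\Gamma_{\mathrm a}}
\newcommand{\Gp}{\Gamma_{\mathrm p}}
\newcommand{\kc}{\kappa_{\mathrm c}}
\newcommand{\lc}{\ell_{\mathrm c}}
\newcommand{\capa}{\operatorname{cap}}
\numberwithin{equation}{section}

\begin{document}
\title{Competitive nucleation in synchronous dynamics with self--interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A metastable system can reach its stable phase either directly or through an intermediate phase. For the synchronous Ising dynamics with magnetic field $h$ and self--interaction $\kappa$, Cirillo, Nardi, and Spitoni predicted that an intermediate chessboard phase is visited for $h>2\kappa$ and not for $h<2\kappa$. Rigorous results were confined to $\kappa=0$ and $\kappa=1$ in two dimensions. We treat all $\kappa\in(0,1]$, at small $h$ and vanishing temperature. In every dimension $d\ge2$ we identify the metastable state, determine the energy barrier, and show that the nucleation mechanism changes at a single threshold $\kc=(1-2^{-1/(d-1)})h+O(h^2)$. In two dimensions we obtain the barrier in closed form and find $\kc=h/2+h^2/16+O(h^3)$. For nondegenerate parameters we then compute the prefactor of the mean exit time and prove that the chessboard is visited if and only if $\kappa<\kc$.
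\end{abstract}

\section{Introduction}

The phase that first appears in a metastable system is not always the stable one. A protein solution, for instance, can crystallize through the formation of dense liquid droplets \cite{tWF}. When two kinds of droplet are available, a small change of the parameters can change both the lifetime of the metastable state and the way in which it decays.

For stochastic spin systems these questions can be studied by the \emph{pathwise approach}, introduced in \cite{CGOV}, applied to the Ising model in \cite{NS}, and reduced in \cite{MNOS} to a few model dependent inputs. The \emph{potential--theoretic approach} \cite{BdH} also yields the prefactor of the mean exit time. Competition between two droplets was established in \cite{CO} for the Blume--Capel model, with spins updated one at a time.

Less is known for \emph{synchronous} dynamics, or Probabilistic Cellular Automata (PCA), where any configuration can follow any other. The review by Cirillo, Jacquier, and Spitoni \cite{CJS} compares the two updating rules for the 2D Ising interaction. The basic synchronous model has a magnetic field $h$ and a self--interaction $\kappa\in[0,1]$. For $\kappa=0$ the system passes through a chessboard phase on its way from the minus to the plus state \cite{CN}, and sharp exit times were found in \cite{CNS16,BJN}. For $\kappa=1$ the plus phase is nucleated directly. This was argued in \cite{BCLS} and proven in \cite{CNS}, and the prefactor was computed in \cite{NaS}.

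The range $0<\kappa<1$ was considered in \cite{CNSc}, on heuristic and numerical grounds. That paper predicts, up to terms of order one, a barrier $8/(h-\kappa)$ and a visit to the chessboard for $h>2\kappa$. For $h<2\kappa$ it predicts a barrier $16/h$ and direct nucleation. To our knowledge no proof has been given, and the finite volume problem has not been solved for this PCA in dimension larger than two.

Here we prove this scenario and sharpen it. In two dimensions we find the exact barrier, the exact threshold, the critical droplets, and the prefactor. Two details differ from the heuristic picture. The line $h=2\kappa$ lies strictly inside the chessboard regime. Moreover, for $\kc<\kappa<h$ the critical plus droplet carries a chessboard row on one side only, instead of a whole frame. We also determine the barrier and the threshold in every dimension.

We regard a jump of the PCA as a configuration of a ferromagnet with two layers. This doubling is classical \cite{KV,ADSST}, and the replacement of a parallel update of one sub--lattice by single flips comes from \cite{C}. The step that solves the variational problem is to follow two volumes: the number of sites which are plus at both ends of a jump, and the number which are plus at one end at least. Isoperimetry then reduces the problem to paths in a quadrant.

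In Section~\ref{s:mod} we define the models and in Section~\ref{s:res} we state the results. Section~\ref{s:gen} collects general tools. The model dependent inputs are derived in Sections~\ref{s:any} and~\ref{s:two}.

\section{Models}\label{s:mod}

Let $\Lambda$ be the $d$--dimensional torus with even side $L$, where $d\ge2$, and let $\Omega=\{-1,+1\}^\Lambda$. We denote by $\dd$ and $\uu$ the all minus and all plus configurations, and by $\cc$ the set of the two chessboards.

\subsection{Synchronous dynamics}

Given $h>0$ and $\kappa\in[0,1]$, set $S_\sigma(x)=\kappa\sigma(x)+\sum_{|y-x|=1}\sigma(y)$. The PCA at temperature $T$ is the Markov chain $\sigma_t$ with transition matrix
\begin{equation}
p_T(\sigma,\eta)=\prod_{x\in\Lambda}\frac12\Big\{1+\eta(x)\tanh\frac{S_\sigma(x)+h}{T}\Big\}.
\end{equation}
We call the unordered pair $\{\sigma,\eta\}$ a \emph{jump} with \emph{ends} $\sigma$ and $\eta$. Its energy is the symmetric function
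\begin{equation}
H(\sigma,\eta)=-\sum_x\eta(x)S_\sigma(x)-h\sum_x[\sigma(x)+\eta(x)]+\text{const},
\end{equation}
normalized by $H(\dd,\dd)=0$. With $w=e^{-H/T}$ and $m(\sigma)=\sum_\eta w(\sigma,\eta)$ we have $p_T(\sigma,\eta)=w(\sigma,\eta)/m(\sigma)$. Up to a constant, $H(\sigma)=\min_\eta H(\sigma,\eta)$ is the Hamiltonian used in \cite{CJS,CNSc}, and $H(\sigma,\eta)-H(\sigma)$ is the energy cost.

The \emph{height} of a path is the largest energy of its jumps. The \emph{communication height} $\Phi(\sigma,D)$ is the smallest height of a path from $\sigma$ to $D$. The \emph{stability level} of $\sigma$ is
\[
V_\sigma=\Phi(\sigma,\{\eta:H(\eta)<H(\sigma)\})-H(\sigma).
\]
We let $\Omega^{\rm s}$ be the set of minima of $H$, and we let $\Omega^{\rm m}$, the set of \emph{metastable states}, consist of the maximizers of $V$ outside $\Omega^{\rm s}$. The \emph{energy barrier} is $\Gamma=\Phi(\dd,\uu)$. We write $\tau_D=\inf\{t\ge0:\sigma_t\in D\}$. An event holds \emph{with high probability} if its probability tends to one as $T\to0$.

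\subsection{Asynchronous dynamics}

Let $|\partial A|$ be the number of edges leaving the set $A$. In a field $g$, the Ising configuration with plus set $A$ has energy $e_g(A)=2|\partial A|-2g|A|$.

Let $P(n)$ be the minimal perimeter of $n$ sites of $\mathbb Z^d$. We use the solution of the edge--isoperimetric problem \cite{BL,AB}: there are sets $W_0\subset W_1\subset\cdots$ with $|W_n|=n$, $|\partial W_n|=P(n)$, and $W_{\ell^d}=\{1,\dots,\ell\}^d$, and
\begin{equation}\label{iso}
2d\,n^{1-1/d}\le P(n)\le 2d\,(n^{1/d}+1)^{d-1}.
\end{equation}
Perimeters are even. The function $P$ is nondecreasing, since deleting the lexicographically last site of a set does not increase its perimeter. Put
\begin{equation}
f_g(n)=2P(n)-2gn,\qquad \Ga(g)=\max_{n\ge0}f_g(n)\quad(g>0).
\end{equation}
On a large torus $\Ga(g)$ is the barrier of the asynchronous heat bath dynamics. For $d=2$ and small $g$ one has \cite{NS}
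\begin{equation}\label{ga2}
\Ga(g)=8\ell(g)-2g\big[\ell(g)(\ell(g)-1)+1\big],\qquad \ell(g)=\lfloor2/g\rfloor+1 .
\end{equation}

\section{Metastable state and critical configurations}\label{s:res}

For $\kappa<h$, a \emph{critical chessboard jump} is a jump whose ends are minus outside a set $J$ and are the two opposite chessboards inside $J$, where $|J|$ maximizes $f_{h-\kappa}$ and $|\partial J|=P(|J|)$.

\begin{theorem}\label{t:1}
Let $d\ge2$ and let $h>0$ be small enough. There exist $L_0$ and
\[
\kc=\big(1-2^{-1/(d-1)}\big)h+O(h^2),
\]
depending only on $d$ and $h$, such that the following holds for all even $L\ge L_0$ and all $\kappa\in(0,1]$.
\begin{enumerate}
\item The energy barrier is
\[
\Gamma=\begin{cases}
\Ga(h-\kappa)&\text{if }\kappa\le\kc,\\
2\Ga(h)[1+O(h)]&\text{if }\kc<\kappa<h,\\
2\Ga(h)+2(\kappa-h)&\text{if }\kappa\ge h.
\end{cases}
\]
In the second case $\Gamma<\Ga(h-\kappa)$.
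\item We have $\Omega^{\rm s}=\{\uu\}$, $\Omega^{\rm m}=\{\dd\}$, and $V_\dd=\Gamma$. As $T\to0$, $e^{-\Gamma/T}\mathbb E_\dd[\tau_\uu]$ stays between two positive constants, and $\tau_\uu/\mathbb E_\dd[\tau_\uu]$ converges in law to an exponential variable of mean one.
\item The probability that the chain started at $\dd$ makes a critical chessboard jump before $\tau_\uu$ tends to one if $\kappa<\kc$, and to zero if $\kc<\kappa<h$.
\end{enumerate}
\end{theorem}

In the second case the proof identifies $\Gamma$ exactly, as a minimax over paths in a finite subset of $\mathbb Z^2$. For $d=2$ this problem can be solved. Set $\lc=\ell(h)$ and $\delta=4-2h(\lc-1)\in[0,2h)$.

\begin{theorem}\label{t:2}
Let $d=2$ in Theorem~\ref{t:1}.
\begin{enumerate}
\item For $\kc\le\kappa\le h$,
\begin{equation}\label{gp2}
\Gamma=2\Ga(h)-2(h-\kappa)(\lc-1)+2[h-\kappa-\delta]_+ .
\end{equation}
The threshold $\kc$ is the only $\kappa\in(0,h)$ at which the right hand side equals $\Ga(h-\kappa)$, and
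\[
\kc=\frac h2+\frac{h^2}{16}+O(h^3).
\]
\end{enumerate}
Assume also that $2/h\notin\mathbb N$, that $\kappa\notin\{\kc,h-\delta,h\}$, and that $2/(h-\kappa)\notin\mathbb N$ if $\kappa<\kc$.
\begin{enumerate}\setcounter{enumi}{1}
\item As $T\to0$,
\[
\mathbb E_\dd[\tau_\uu]=\frac{e^{\Gamma/T}}{\nu|\Lambda|}[1+o(1)],\qquad
\nu=\begin{cases}
4\ell(h-\kappa)&\text{if }\kappa<\kc,\\
4(\lc-1)&\text{if }\kc<\kappa<h-\delta,\\
4\lc&\text{if }\max\{\kc,h-\delta\}<\kappa<h,\\
8(\lc-1)&\text{if }\kappa>h.
\end{cases}
\]
\item The probability $\mathbb P_\dd(\tau_\cc<\tau_\uu)$ tends to one if $\kappa<\kc$, and to zero if $\kappa>\kc$.
\end{enumerate}
\end{theorem}

The critical droplets are listed in Section~\ref{s:gates}.

\section{General results}\label{s:gen}

\subsection{Hitting times}

Consider any finite connected graph, possibly with loops, with an energy $H(e)$ on each edge. We study the walk with conductances $w=e^{-H/T}$, and we define $m$, $H(x)$, $\Phi$, and $V$ as above. Constants $C$ do not depend on $T$.

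We recall three facts from \cite[Chapter~7]{BdH}. The capacity $\capa(x,D)$ is the minimum of $\frac12\sum_{y,z}w(y,z)[v(y)-v(z)]^2$ over functions with $v(x)=1$ and $v=0$ on $D$. Its inverse is the minimal energy dissipated by a unit flow from $x$ to $D$. The mean number of visits to $y$ before $\tau_D$, starting from $x$, is
\begin{equation}\label{green}
G_D(x,y)=\frac{m(y)\,\mathbb P_y(\tau_x<\tau_D)}{\capa(x,D)} .
\end{equation}
A flow along an optimal path, and the indicator of the vertices that can be reached from $x$ below height $\Phi(x,D)$, give
\begin{equation}\label{apriori}
C^{-1}\le e^{\Phi(x,D)/T}\capa(x,D)\le C .
\end{equation}

\begin{lemma}\label{l:walk}
Let the walk start at $x$.
\begin{itemize}
\item[(a)] It uses the edge $e$ by time $\tau_D$ with probability at most $Ce^{-[H(e)-\Phi(x,D)]/T}$.
\item[(b)] It uses $e$ at any given step with probability at most $2e^{-[H(e)-H(x)]/T}$.
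\item[(c)] If $V_y\le V$ for all $y\notin D$, then $\mathbb E_x[\tau_D]\le Ce^{V/T}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{green}, the mean number of crossings of $e$ is at most $2w(e)/\capa(x,D)$, which gives (a). Since $m$ is stationary, the walk is at $y$ at a given time with probability at most $m(y)/m(x)$, which gives (b). Finally, apply \eqref{green} and \eqref{apriori} to the set of vertices of energy smaller than $H(x)$. Its mean hitting time is at most $Ce^{V_x/T}$, and (c) follows by iteration.
\end{proof}

\subsection{The two--layer representation}

Color the site $(x,a)\in\Lambda\times\{1,2\}$ black if $x_1+\dots+x_d+a$ is even, and white otherwise. Above each $x$ there is one site of each color. Given $(\sigma,\eta)$, place $\sigma$ on the black sites and $\eta$ on the white ones, and let $A$ and $B$ be the plus sets of the two layers. This is a bijection, exchanging $\sigma$ and $\eta$ exchanges $A$ and $B$, and $H(\sigma,\eta)$ becomes
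\begin{equation}\label{bil}
H(A,B)=2|\partial A|+2|\partial B|+2\kappa|A\triangle B|-2h(|A|+|B|).
\end{equation}
The jumps $\{\dd,\dd\}$ and $\{\uu,\uu\}$ become $(\emptyset,\emptyset)$ and $(\Lambda,\Lambda)$, the latter being the only minimizer. The jump between the chessboards becomes $(\Lambda,\emptyset)$ or $(\emptyset,\Lambda)$.

Let $X_t=(\sigma_t,\sigma_{t+1})$ for even $t$ and $X_t=(\sigma_{t+1},\sigma_t)$ for odd $t$. Then $X_t$ is the heat bath dynamics for \eqref{bil} in which the two colors are updated alternately. A \emph{flip path} is a sequence of pairs $(A,B)$ in which one site of one layer changes at each step. Its height is its largest energy.

\begin{lemma}\label{l:flip}
The sequence $X_t$ associated with a path of the PCA can be completed to a flip path of the same height. If $\kappa\ne h$, the inserted pairs have energy strictly below that height. Conversely, if two pairs are joined by a flip path, their ends are joined by paths of the PCA of no larger height.
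\end{lemma}

\begin{proof}
The pairs $X_t$ and $X_{t+1}$ differ on sites of one color. These sites do not interact, so the energy changes add up. Perform first the flips that lower the energy, and then the others. Each flip changes the energy by $\pm2(n+h\pm\kappa)$ with $n$ even, which is not zero if $\kappa\neq h$. For the converse, two jumps that differ by one flip share an end.
\end{proof}

Thus $\Gamma$ is the smallest height of a flip path from $(\emptyset,\emptyset)$ to $(\Lambda,\Lambda)$. Set
\[
I=A\cap B,\qquad J=A\cup B,\qquad i=|I|,\qquad j=|J|,
\]
and let $b$ be the number of edges between $A\setminus B$ and $B\setminus A$. Since $|\partial A|+|\partial B|=|\partial I|+|\partial J|+2b$, we have
\[
H(A,B)=e_{h-\kappa}(J)+e_{h+\kappa}(I)+4b .
\]
Write $\varphi=f_{h-\kappa}$, $\psi=f_{h+\kappa}$, and $F(j,i)=\varphi(j)+\psi(i)$. If $j<L$, then $I$ and $J$ embed in $\mathbb Z^d$ with the same perimeters, so that
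\begin{equation}\label{key}
H(A,B)-F(j,i)\in\{0,4,8,\dots\}.
\end{equation}
The difference vanishes exactly when $I$ and $J$ have minimal perimeter and $b=0$. On the other hand, $H(W_j,W_i)\le F(j,i)$ for all $i\le j\le|\Lambda|$.

A flip moves $(j,i)$ by a unit step in $\{0\le i\le j\}$. We call such lattice paths \emph{planar}, and we measure their height with $F$.

Two flip paths give upper bounds on $\Gamma$. The \emph{chessboard path} fills the first layer along the sets $W_n$, and then the second. For $\kappa<h$ it has height at most $\Ga(h-\kappa)$. The \emph{diagonal path} visits $(W_n,W_n)$ and $(W_{n+1},W_n)$ for all $n$. The increments of $f_h$ lie in $-2h+\{0,4,8,\dots\}$, so
\begin{equation}\label{diag}
F(n+1,n)=f_h(n+1)+f_h(n)+2\kappa\le2\max\{f_h(n),f_h(n+1)\}+2(\kappa-h).
\end{equation}
Hence the diagonal path has height at most $2\Ga(h)+2[\kappa-h]_+$.

\section{Metastable behavior in arbitrary dimension}\label{s:any}

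\subsection{The energy barrier}

In this subsection $O(\cdot)$ and $o(\cdot)$ refer to $h\to0$, uniformly in $\kappa$. Put
\[
r=\frac{2(d-1)}h,\qquad U=4r^{d-1},\qquad x_n=\frac{n^{1/d}}r,\qquad \chi_\theta(x)=dx^{d-1}-(d-1)\theta x^d .
\]
By \eqref{iso}, for bounded $x_n$,
\begin{equation}\label{scale}
0\le f_{\theta h}(n)/U-\chi_\theta(x_n)\le O(h).
\end{equation}
For $\theta>0$ the function $\chi_\theta$ is positive for $0<x<d/[(d-1)\theta]$. It increases up to $x=1/\theta$ and then decreases. So, for $\theta$ in a compact subset of $(0,\infty)$, we have $\Ga(\theta h)=U[\theta^{1-d}+O(h)]$, and the maximizers of $f_{\theta h}$ satisfy $x_n=1/\theta+o(1)$.

Let $\alpha=1-2^{-1/(d-1)}$, so that $(1-\alpha)^{1-d}=2$ and $\alpha<1/(d-1)$. Fix $\varepsilon\in(0,\alpha/2)$ with
\begin{equation}\label{eps}
(1+\varepsilon)(1+\alpha+\varepsilon)<\frac d{d-1},\qquad(1+2\varepsilon)(1-\alpha+\varepsilon)<1 .
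\end{equation}
Since $\chi_{1-\theta}+\chi_{1+\theta}=2\chi_1$ and $\chi_1(1+\varepsilon)<1$, we can fix $\varepsilon'\in(0,\varepsilon)$ and $c>0$ such that
\begin{equation}\label{slack}
\chi_{1-\theta}(x)+\chi_{1+\theta}(y)\le2-c\qquad\text{for }\theta\in[0,1],\quad 1+\varepsilon\le y\le x\le1+\varepsilon+\varepsilon'.
\end{equation}
Define
\[
\kappa_0=(\alpha-\varepsilon)h,\quad \kappa_1=(\alpha+\varepsilon)h,\quad
M=\lceil(1+\varepsilon)^dr^d\rceil,\quad K=\lfloor(1+\varepsilon+\varepsilon')^dr^d\rfloor .
\]
Let $\bar\kappa=\min\{\kappa,\kappa_1\}$, and let $N$ be the smallest maximizer of $f_{h-\bar\kappa}$. By \eqref{eps}, $N>K$ when $\kappa\ge\kappa_0$. We take $L_0$ to be a large multiple of $h^{-d}$, so that \eqref{key} applies whenever $j\le2N$.

We compare the two ways of leaving the region
\[
\mathcal R=\{(j,i):\ j<N,\ i<M\}.
\]
For $\kappa_0\le\kappa\le h$, let $\Gp(\kappa)$ be the smallest height of a planar path that goes from $(0,0)$ to $\{i=M\}$ inside $\{j\le K\}$.

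\begin{lemma}\label{l:exit}
\begin{itemize}
\item[(a)] If $i\le M$, then $F(N,i)\ge\Ga(h-\bar\kappa)$, with strict inequality for $i>0$. Moreover, $\Ga(h-\kappa_1)>2\Ga(h)+2$.
\item[(b)] If $\kappa\le h$, every planar path from $(0,0)$ to $\{i=M\}$ inside $\{j\le N\}$ has height at least $2U[1-o(1)]$.
\item[(c)] If $\kappa_0\le\kappa\le h$, every such path has height at least $\Gp(\kappa)$. Moreover, $\Gp(\kappa)=2\Ga(h)[1+O(h)]$ and $\Gamma\le\Gp(\kappa)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\kappa\le\kappa_1$, \eqref{scale} and \eqref{eps} give $\psi(i)>0$ for $1\le i\le M$. For larger $\kappa$, use that $F$ is nondecreasing in $\kappa$. The last claim follows from $(1-\alpha-\varepsilon)^{1-d}>2$.

(b) The path contains a point with $i=\lceil r^d\rceil$ and $i\le j\le N$. The function $\chi_{1-\kappa/h}$ increases up to $x_N-o(1)$. Hence, at this point,
\[
F/U\ge\chi_{1-\kappa/h}(1)+\chi_{1+\kappa/h}(1)-o(1)=2-o(1).
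\]

(c) If $j\le K$, the error in the last display is $O(h)$, by \eqref{eps}. The diagonal path gives $\Gp\le2\Ga(h)$, so the estimate on $\Gp$ follows.

Let $j_*$ minimize $\varphi$ on $[M,N]$. On $[1+\varepsilon+\varepsilon',x_N]$ the function $\chi_{1-\kappa/h}$ exceeds its value at $1+\varepsilon$ by a positive constant. Therefore $j_*\le K$. Take a path as in (b), stop it when $i=M$, and replace $j$ by $\min\{j,j_*\}$. This does not increase $F$, and after deleting repetitions it gives a planar path in $\{j\le K\}$. So the original height is at least $\Gp$.

Finally, follow a path attaining $\Gp$ with the pairs $(W_j,W_i)$. Then raise $i$ up to $j$, and continue along the diagonal path. By \eqref{slack} and \eqref{diag}, the last two portions have height at most $U[2-c+o(1)]<\Gp$. Hence $\Gamma\le\Gp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}, item 1]
Every flip path from $(\emptyset,\emptyset)$ to $(\Lambda,\Lambda)$ leaves $\mathcal R$, and \eqref{key} holds up to that step. Combining Lemma~\ref{l:exit} with the two upper bounds, we find
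\[
\Gamma=\begin{cases}
\Ga(h-\kappa)&\text{for }\kappa\le\kappa_0,\\
\min\{\Ga(h-\kappa),\Gp(\kappa)\}&\text{for }\kappa_0\le\kappa\le\kappa_1,\\
\Gp(\kappa)&\text{for }\kappa_1\le\kappa\le h.
\end{cases}
\]
In the first line we used $(1-\alpha+\varepsilon)^{1-d}<2$.

For $\kappa_0\le\kappa<\kappa'\le\kappa_1$, the identity $\partial_\kappa F=2(j-i)$ gives
\[
0\le\Gp(\kappa')-\Gp(\kappa)\le2K(\kappa'-\kappa),\qquad
\Ga(h-\kappa')-\Ga(h-\kappa)\ge2N(\kappa'-\kappa),
\]
where $N$ is taken at $\kappa$. Since $N>K$, the continuous function $\Ga(h-\kappa)-\Gp(\kappa)$ is strictly increasing. It is negative at $\kappa_0$ and positive at $\kappa_1$. We let $\kc$ be its zero. Then $(1-\kc/h)^{1-d}=2+O(h)$, which is the stated expansion. This proves the first two cases. It also shows that
\begin{equation}\label{star}
\text{a planar path from $(0,0)$ of height at most $\Gamma$ can leave $\mathcal R$ only}\quad
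\begin{cases}
\text{at }(N,0)&\text{if }\kappa<\kc,\\
\text{with }i=M,\ j<N&\text{if }\kappa>\kc.
\end{cases}
\end{equation}
For $\kappa>h$ this follows from Lemma~\ref{l:exit}(a) and $\Gamma\le2\Ga(h)+2$.

Let now $\kappa\ge h$, so that $\varphi$ is nondecreasing. Let $n<M$ be a maximizer of $f_h$. By \eqref{star}, an optimal path has a step in $\mathcal R$ at which $i$ goes from $n$ to $n+1$. Just before that step $j\ge n+1$, so
\[
\Gamma\ge F(n+1,n)\ge2\Ga(h)+2(\kappa-h).
\]
The diagonal path gives the opposite inequality.
\end{proof}

\subsection{Stability levels}

We regard a pair $(A,B)$ as a subset $\xi$ of $\Lambda\times\{1,2\}$. The energy \eqref{bil} is submodular:
\[
H(\xi\cup\zeta)+H(\xi\cap\zeta)\le H(\xi)+H(\zeta).
\]
The next proof uses the standard device of taking unions with an optimal path, see \cite[Chapter~17]{BdH}. We make that path monotone by the argument of Bienstock and Seymour \cite{BS}.

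\begin{lemma}\label{l:stab}
If $\kappa>0$, then $V_\sigma<\Gamma$ for all $\sigma\ne\dd,\uu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:flip}, it suffices to join every $\xi\neq(\emptyset,\emptyset),(\Lambda,\Lambda)$ to a pair of lower energy by a flip path of height smaller than $H(\xi)+\Gamma$. For $\xi=(\Lambda,\emptyset)$ or $(\emptyset,\Lambda)$, filling the empty layer costs at most $\Ga(h+\kappa)<\Ga(h)\le\Gamma$. We may thus assume that some layer of $\xi$ is neither empty nor full.

\emph{Step 1: a monotone optimal path.} Fix the length $n$ of an optimal flip path. Consider all sequences $\gamma_0,\dots,\gamma_n$ from the empty to the full set with $|\gamma_s\setminus\gamma_{s-1}|\le1$ and $H(\gamma_s)\le\Gamma$. Choose one that minimizes $\sum_sH(\gamma_s)$ and, subject to this, $\sum_s|\gamma_s|$.

Let $1<s<n$. The constraint on the increments is preserved if $\gamma_s$ is replaced by $\gamma_{s-1}\cup\gamma_s$, so $H(\gamma_{s-1}\cup\gamma_s)\ge H(\gamma_s)$. By submodularity, $H(\gamma_{s-1}\cap\gamma_s)\le H(\gamma_{s-1})$. The constraint is also preserved if $\gamma_{s-1}$ is replaced by $\gamma_{s-1}\cap\gamma_s$. Minimality therefore forces $\gamma_{s-1}\subset\gamma_s$.

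\emph{Step 2: a reference droplet.} Let $t$ be the first index such that $\gamma_t$ has a nonempty subset of energy at most zero. Among the nonempty subsets of $\gamma_t$ of least energy, let $Y$ be minimal for inclusion. Put $Y_s=Y\cap\gamma_s$. For $s\le t$,
\[
H(Y_s)\le H(\gamma_s)+H(Y)-H(Y\cup\gamma_s)\le\Gamma .
\]
Let $y$ be the first site that appears in the sets $Y_s$. It has a neighbor $y'\in Y$ in its own layer. Otherwise, deleting $y$ would lower $H(Y)$ by at least $4d-2\kappa-2h>0$, while $Y\ne\{y\}$ because $H(\{y\})>0$.

\emph{Step 3: the union.} The symmetries of the torus and the exchange of the layers preserve $H$. We can therefore arrange that $y\in\xi$ and $y'\notin\xi$. By submodularity,
\[
H(\xi\cup Y_s)\le H(\xi)+H(Y_s)-H(\xi\cap Y_s).
\]
If $s<t$ and $Y_s\ne\emptyset$, then $\xi\cap Y_s$ is a nonempty subset of $\gamma_{t-1}$ and has positive energy. So $H(\xi\cup Y_s)<H(\xi)+\Gamma$. For $s=t$, the set $\xi\cap Y$ is a nonempty proper subset of $Y$. So $H(\xi\cup Y)<H(\xi)$.
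\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}, items 2 and 3]
We have $\Omega^{\rm s}=\{\uu\}$ by \eqref{bil}. Let $\sigma\neq\dd,\uu$ satisfy $H(\sigma)\le0$. Iterating Lemma~\ref{l:stab} gives $\Phi(\sigma,\uu)<H(\sigma)+\Gamma\le\Gamma$, and hence $\Phi(\sigma,\dd)\ge\Gamma$. Therefore $V_\dd=\Gamma$ and $\Omega^{\rm m}=\{\dd\}$.

For the same $\sigma$, Lemma~\ref{l:walk}(a) gives
\[
m(\sigma)\mathbb P_\sigma(\tau_\dd<\tau_\uu)\le Ce^{-[H(\sigma)+\Gamma-\Phi(\sigma,\uu)]/T}\longrightarrow0 .
\]
Moreover, $m(\sigma)\to0$ if $H(\sigma)>0$, and $m(\dd)\to1$. By \eqref{green},
\begin{equation}\label{mean}
\mathbb E_\dd[\tau_\uu]=\frac{1+o(1)}{\capa(\dd,\uu)},
\end{equation}
and the time spent outside $\dd$ has mean $o(\mathbb E_\dd[\tau_\uu])$. The number of visits to $\dd$ is geometric, so the limit law is exponential. The bounds on the mean follow from \eqref{apriori}.

By Lemma~\ref{l:walk}(a), with high probability no jump made by time $\tau_\uu$ has energy above $\Gamma$. Critical chessboard jumps have energy $\Ga(h-\kappa)$, so they are not made if $\kc<\kappa<h$.

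If $\kappa<\kc$, the flip path of Lemma~\ref{l:flip} reaches $(N,0)$ by \eqref{star}, and there $H=F=\Gamma$. Then $J$ has minimal perimeter, so it is connected. Since $b=0$, it lies in one layer. This pair has energy $\Gamma$, so it is not an inserted one. It is a critical chessboard jump made by the chain.
\end{proof}

\section{Metastable behavior of the 2D model}\label{s:two}

Let $n_k=\lfloor k^2/4\rfloor$ and $s_k=n_{k+1}-n_k=\lceil k/2\rceil$. A set that meets $a$ rows and $a'$ columns has at most $aa'$ sites and, if it has fewer than $L$ sites, perimeter at least $2(a+a')$. We write $\rho=a+a'$. It follows that $P(n)=2k+2$ on the \emph{block} $n_k<n\le n_{k+1}$, for $k\ge1$. It also follows that a set with $n_k$ sites and perimeter $2k$ is a \emph{quasi--square}, that is, a rectangle with sides $\lfloor k/2\rfloor$ and $s_k$. For $g\ge0$ the function $f_g$ is nonincreasing on each block, and for $k\ge2$
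\begin{equation}\label{inc}
f_g(n_{k+1})-f_g(n_k)=4-2gs_k .
\end{equation}

\subsection{The energy barrier}

\begin{proof}[Proof of Theorem~\ref{t:2}, item 1]
Let $\kappa_0\le\kappa\le h$, and note that $\kappa_0>h/4$. The \emph{row path} goes from $(W_{n_k},W_{n_k})$ to $(W_{n_{k+1}},W_{n_{k+1}})$ by adding the new row first to one layer and then to the other. In each of the two stages $F$ is largest after the first flip. The two values are
\begin{align*}
F(n_k+1,n_k)&\le2\Ga(h)-4+4h,\\
D_k:=F(n_{k+1},n_k+1)&=2f_h(n_k+1)-2(h-\kappa)(s_k-1).
\end{align*}
We have
\[
D_{k+1}-D_k=8-4hs_k-2(h-\kappa)(s_{k+1}-s_k).
\]
This is positive for $k<2\lc-3$. It equals $2\delta$ for $k=2\lc-3$ and $2(\delta-h+\kappa)$ for $k=2\lc-2$, and it is negative afterwards. Thus $D_k$ is maximal at
\[
k_*=\begin{cases}2\lc-2&\text{if }\kappa\le h-\delta,\\2\lc-1&\text{if }\kappa>h-\delta.\end{cases}
\]
The maximizer is unique if $\delta>0$ and $\kappa\neq h-\delta$. The value $D_{k_*}$ is the right hand side of \eqref{gp2}. It is at least $2\Ga(h)-3$, so the first stages stay strictly below it. Hence $\Gp\le D_{k_*}$.

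Conversely, every path in the definition of $\Gp$ has a point with $i=n_{k_*}+1$. By \eqref{inc} and the definition of $N$, the sequence $\varphi(n_k)$ increases strictly while $n_k<N$. So the minimum of $\varphi$ on $n_{k_*}<j\le N$ is attained at $j=n_{k_*+1}$, and only there if $\kappa<h$. This gives $\Gp=D_{k_*}$.

On $(0,h)$ the right hand side of \eqref{gp2} has slope at most $2(\lc-1)$ in $\kappa$. The slope of $\Ga(h-\kappa)$ is at least $2\lc(\lc-1)$, so the two agree only at $\kc$. Finally, \eqref{ga2} gives $\Ga(g)=8/g+4+O(g)$, and hence
\[
\Gp(\kappa)=\frac{16}h+4+\frac{4\kappa}h+O(h).
\]
Since $\kc=h/2+O(h^2)$, we get $8/(h-\kc)=16/h+2+O(h)$. This is the stated expansion.
\end{proof}

\subsection{Critical droplets and prefactor}\label{s:gates}

From now on the nondegeneracy assumptions of Theorem~\ref{t:2} are in force. We define a set $\mathcal G$ of jumps of energy $\Gamma$, written as unordered pairs $\{A,B\}$.
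\begin{itemize}
\item[(I)] For $\kappa<\kc$, take $\{R\cup\{x\},\emptyset\}$. Here $R$ is a rectangle with sides $\ell=\ell(h-\kappa)$ and $\ell-1$, and $x$ is adjacent to a long side.
\item[(II)] For $\kc<\kappa<h$, take $\{R',R\cup\{x\}\}$. Here $R$ is a quasi--square with $n_{k_*}$ sites, $R'$ is obtained by adding a row along a longest side, and $x\in R'\setminus R$.
\item[(III)] For $\kappa>h$, take $\{R\cup\{x,y\},R\cup\{x\}\}$. Here $R$ has sides $\lc$ and $\lc-1$, and $x,y$ are neighbors adjacent to the same long side.
\end{itemize}
A square has $|\Lambda|$ placements and four longest sides. Any other quasi--square has $2|\Lambda|$ placements and two longest sides. There are then $\ell$, $s_{k_*}$, and $2(\lc-1)$ choices for the remaining sites in the three cases. Hence $|\mathcal G|=\nu|\Lambda|$.

\begin{lemma}\label{l:gate}
\begin{itemize}
\item[(a)] Every flip path from $(\emptyset,\emptyset)$ to $(\Lambda,\Lambda)$ of height $\Gamma$ visits $\mathcal G$. In cases II and III it does so before $j$ reaches $N$.
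\item[(b)] Every element of $\mathcal G$ is one flip away from a pair joined to $(\emptyset,\emptyset)$ below height $\Gamma$. It is also one flip away from a pair joined to $(\Lambda,\Lambda)$ below height $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{key}, on such a path $H=F$ whenever $F>\Gamma-4$ and $j<L$. We use this repeatedly.

\emph{Case I.} Here $N=\ell(\ell-1)+1$. Stop the path when $j=\ell^2$ for the first time. For $N\le j\le\ell^2$ we have $\varphi(j)>\Gamma-4$, while $\psi(1)>4$. So $i$ cannot go from $0$ to $1$ in this range. The point $(N-1,0)$ is joined to the origin in $\mathcal R$ below height $\Gamma$, so \eqref{star} applies again after each return to it. Thus every passage from $j=N-1$ to $j=N$ takes place at $i=0$.

Consider the last such passage. Before it $F>\Gamma-4$, so $J$ is a quasi--square $R$ lying in one layer. After it $J=R\cup\{x\}$, with $x$ adjacent to $R$ and in the same layer. From then on $H=F$, so $|\partial J|=4\ell$ and $\rho(J)=2\ell$. A flip cannot change the numbers of rows and of columns met by $J$ in opposite directions, so both stay constant. At the end both equal $\ell$. Hence $x$ is on a long side.

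\emph{Case II.} Consider the first time at which $i=n_{k_*}+1$. By \eqref{star}, $j<N$ up to that time. The bound $F\le\Gamma$ then forces $j=n_{k_*+1}$. One step earlier, $F=\Gamma-4+2(h+\kappa)$. So at that step $I=R$ and $J=R'$ are quasi--squares and $b=0$. The row $R'\setminus R$ is connected, so it lies in one layer. The next flip leads to $\mathcal G$.

\emph{Case III.} Put $n=\lc(\lc-1)+1$. Stop the path when $i=\lc^2+1$ for the first time. By \eqref{star}, $j<N$ until then. Consider the last passage from $i=n-1$ to $i=n$. Before it $F\ge F(n,n-1)=\Gamma-4+4h$, so $I$ is a quasi--square $R$. After it $F\ge2\Ga(h)>\Gamma-4$, so $I=R\cup\{x\}$ with $x$ adjacent to $R$.

Since $\varphi$ is strictly increasing and $F(n+1,n)=\Gamma$, we have $j\le n+1$. If $j=n$, then $A=B$, and the next flip must increase $j$. In either case the path visits a pair with $I=R\cup\{x\}$, $J=I\cup\{y\}$, and $|\partial J|=|\partial I|$. So $y$ is next to $x$ along the same side of $R$.

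Suppose this side is short. Then $I$ meets exactly the rows and columns of a rectangle $Q_0$ with sides $\lc-1$ and $\lc+1$. From now on $i\ge n$, so $\rho(I)\ge2\lc$. This situation therefore persists until a site $z\notin Q_0$ is added to $I$. At that moment $\rho(I)\ge2\lc+1$ and $i\le\lc^2$. Any pair with these two properties satisfies
\begin{align*}
H-\Gamma&\ge8\rho(I)-4hi+2(\kappa-h)(j-i)-\Gamma\\
&\ge2\delta+4h(\lc^2-i)+2(\kappa-h)(j-i-1).
\end{align*}
As $\delta>0$ and $\kappa\le1$, we obtain $j=i$ and $\lc^2-i<1/(2h)$.

The next flip gives $j-i=1$ without increasing $i$. By the same bound it must lower $\rho(I)$, so it removes from $I$ a site that is alone in its row or column. But $I$ misses fewer than $1/(2h)$ sites of $Q_0$, so it has at least two sites in each row and column of $Q_0$. The removed site is therefore $z$, and we are back in the previous situation. Hence $i$ never exceeds $\lc^2$, a contradiction.

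(b) In cases I and II, remove $x$ from the layer equal to $R\cup\{x\}$. In case III, remove $y$ and then remove $x$ from both layers. Then follow backwards an isometric image of the chessboard, row, or diagonal path, respectively.

In the other direction, in cases I and II add to the layer $R\cup\{x\}$ a neighbor of $x$ along the row, and complete the row. In case III add $y$ to the smaller layer, and complete the row in the two layers alternately. Then follow the same reference path forwards.

All the heights met are smaller than $\Gamma$. Indeed, in case I the maximizer of $\varphi$ is unique, and in case II so is that of $D_k$. In case III this follows from \eqref{diag} and the uniqueness of the maximizer of $f_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}, item 2]
Let $\mathcal U\subset\Omega$ be the set of configurations that can be reached from $\dd$ by jumps of energy at most $\Gamma$ not belonging to $\mathcal G$. The pairs inserted in Lemma~\ref{l:flip} have energy below $\Gamma$, so Lemma~\ref{l:gate}(a) gives $\uu\notin\mathcal U$. Using the indicator of $\mathcal U$ as a test function,
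\[
\capa(\dd,\uu)\le[\,|\mathcal G|+o(1)]\,e^{-\Gamma/T}.
\]

By Lemma~\ref{l:gate}(b), each jump in $\mathcal G$ has an end joined to $\dd$ below height $\Gamma$ and an end joined to $\uu$ below height $\Gamma$. These ends are distinct because $\Phi(\dd,\uu)=\Gamma$. We call the second one the \emph{forward end}. It does not belong to $\mathcal U$.

Send a flow $1/|\mathcal G|$ from $\dd$ to $\uu$ through each jump of $\mathcal G$, along such paths. The dissipated energy is $[1/|\mathcal G|+o(1)]e^{\Gamma/T}$, which gives the matching lower bound on the capacity. We conclude by \eqref{mean}.
\end{proof}

\subsection{The chessboard phase}

With high probability no jump of energy above $\Gamma$ is made by time $\tau_\uu$. On this event the chain makes a first jump in $\mathcal G$, and that jump leads to its forward end $\eta$. In cases II and III the set $\cc$ has not been visited before, because a jump with a chessboard end has $j\ge|\Lambda|/2>N$. By the strong Markov property, it suffices to prove item 3 of Theorem~\ref{t:2} for the chain started at $\eta$. We use monotone couplings with simpler dynamics, as is customary for the Ising model \cite{DS}.

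\begin{proof}[Proof of Theorem~\ref{t:2}, item 3, for $\kappa<\kc$]
Start $X_t=(A_t,B_t)$ from the jump just made, say $(R\cup\{x\},\emptyset)$. Let $A^-_t$ and $B^+_t$ be the alternate heat bath dynamics on a single layer, with fields $h-\kappa$ and $h+\kappa$. Give them the same initial data and the same uniform random variables as $A_t$ and $B_t$. They are independent, and
\[
A^-_t\subset A_t,\qquad B_t\subset B_t^+ .
\]
Each of them is a walk as in Lemma~\ref{l:walk}. The vertices are the spin configurations on one sub--lattice, and the edges are the sets $A\subset\Lambda$, with energy $e_g(A)$. Lemma~\ref{l:flip} holds for these walks with the same proof.

Take first $g=h-\kappa$. Every set other than $\emptyset$ and $\Lambda$ has stability level at most $4$, as in \cite{NS}. Indeed, if no flip lowers its energy, its clusters are rectangles or bands around the torus. If there is a band or a side longer than $2/g$, adding a row lowers the energy with a barrier at most $4-2g$. Otherwise, erasing a side lowers it with a barrier smaller than $4$.

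The starting vertex of $A^-$ is joined to $\Lambda$ below height $\Gamma=\Ga(g)$, by the path in Lemma~\ref{l:gate}(b). It is therefore not joined to $\emptyset$ below that height. By Lemma~\ref{l:walk}(a) and (c), the first time $\tau$ at which $A^-_\tau=\Lambda$ is at most $e^{5/T}$ with high probability.

Now consider $B^+$. The maximizers of $\psi$ are smaller than $M$, and $\Ga(h+\kappa)>5$. By Lemma~\ref{l:walk}(b), with high probability $|B_t^+|<M$ for all $t\le e^{5/T}$. Nonempty sets of this size have positive energy. Hence Lemma~\ref{l:walk}(b) and independence give $B^+_\tau=\emptyset$ with high probability.

Then $X_\tau=(\Lambda,\emptyset)$, so the PCA is in $\cc$. It has not yet visited $\uu$, since that would require $|B_t|\ge|\Lambda|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}, item 3, for $\kappa>\kc$]
Let $Q$ be the square of side $\lceil5/h\rceil$ through which the forward path of Lemma~\ref{l:gate}(b) passes. Let $\sigma^Q_t$ be the PCA started at $\eta$ with the spins outside $Q$ frozen to $-1$. Couple it so that $\sigma^Q_t\le\sigma_t$. Its jumps are the pairs with $A,B\subset Q$, with the energy \eqref{bil}.

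The configuration which is plus on all of $Q$ is joined to $\eta$ below height $\Gamma$. Its energy is at most $H(Q,Q)=-20/h+O(1)<-2$. Apply Lemma~\ref{l:walk}(a) until it is reached, and Lemma~\ref{l:walk}(b) afterwards. With high probability, all the jumps of $\sigma^Q$ up to time $e^{(\Gamma+1)/T}$ then have energy smaller than $\Gamma$.

On this event $i>(\lc-1)^2$ for all these jumps, as we now show. In case II we have $h-\kappa<h/2$, so
\[
\varphi(|Q|)-\varphi(n_{k_*+1})=\frac{24}h-\frac{42(h-\kappa)}{h^2}+O(1)>0 .
\]
By \eqref{inc}, $\varphi(n_k)$ is concave in $k$. Hence $F(j,n_{k_*}+1)\ge\Gamma$ for all $n_{k_*}<j\le|Q|$. The forward path starts at $i=n_{k_*}+2$, so $i$ cannot decrease to $n_{k_*}+1$. In case III the forward path starts at $i=n+1$, with $n=\lc(\lc-1)+1$. A step down to $i=n$ would give $j\ge n+1$ and $F\ge\Gamma$.

In both cases $\varphi(j)\ge0$ for $j\le|Q|$, by \eqref{iso}. If $I$ contained no two neighboring sites, we would have $H\ge[8-2(h+\kappa)]\,i\ge5(\lc-1)^2>\Gamma$. So $\sigma^Q_t$, and with it $\sigma_t$, has two neighboring pluses.

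Thus, with high probability, $\cc$ is not visited before time $e^{(\Gamma+1)/T}$. By Lemma~\ref{l:walk}(c), with high probability $\uu$ is reached before that time.
\end{proof}

\section{Concluding remarks}

The barrier of the synchronous dynamics is governed by that of the asynchronous one. Below $\kc$ it is the Ising barrier in the reduced field $h-\kappa$. Above $\kc$ it is, to leading order, twice the Ising barrier in the field $h$.

The proof of item 1 of Theorem~\ref{t:1} also covers $\kappa=0$, where it gives $\Gamma=\Ga(h)$. So without self--interaction the two dynamics have exactly the same barrier, in every dimension. For $d=2$ this is the value found in \cite{CN}. In the expanded formula for it in \cite[Section~3.3]{CJS}, the last term should read $-2h$ instead of $+4h$. For $d=2$ and $\kappa=1$, Theorem~\ref{t:1} gives back the barrier of \cite{CNS}.

Some questions remain open. For $d\ge3$ we have shown that a critical chessboard droplet is formed below the threshold and not above it. We have not proven the corresponding statement for the full chessboard, nor computed the prefactor. In two dimensions we have not treated these two points at the exceptional parameters excluded in Theorem~\ref{t:2}. At $\kappa=\kc$, in particular, the two mechanisms have the same barrier, and we expect each of them to be selected with positive probability.

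\end{document}
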